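\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Micro-local analysis of the fractional Zener wave equation]{An elementary micro-local analysis of the fractional Zener wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

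\begin{abstract}
We give a short proof of the theorems of Broucke and Oparnica that determine the classical and Gevrey wave front sets of the fundamental solution of the fractional Zener wave equation. All upper bounds come from one contour integral. The optimality of the Gevrey order on the light cone, originally obtained by a saddle point analysis, follows from evaluating a Laplace transform at one real point for each derivative.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}
\label{eq: FZWE}
	\partial_t^2u(x,t)=\ML^{-1}_{s\to t}\biggl(\frac{1+s^{\alpha}}{1+\tau s^{\alpha}}\biggr)\ast_t\partial_x^2u(x,t),\qquad x\in\R,\quad t>0,
\end{equation}
known as the fractional Zener wave equation. Here $\ML$ is the Laplace transform, and the parameters $\alpha,\tau\in(0,1)$ are fixed.

Equation \eqref{eq: FZWE} governs the displacement in a viscoelastic rod obeying the constitutive law of Caputo and Mainardi \cite{CM}. Its Cauchy problem was solved in \cite{KOZ}, where the fundamental solution $S$ was computed. Hrusa and Renardy \cite{HR} had shown earlier that singular memory kernels smooth out propagating jumps while leaving a stationary singularity behind; for estimates near the front, see also \cite{Hanyga}. A first inclusion for the wave front set of solutions of \eqref{eq: FZWE} was obtained in \cite{HOZ}. Broucke and Oparnica \cite[Theorems 3.1 and 3.3]{BO} then determined the wave front sets of $S$ with respect to $C^\infty$ and to all Gevrey classes $G^\sigma$, $\sigma\ge1$. In particular, they found that near the lines $t=\sqrt\tau\abs{x}>0$, $S$ belongs to $G^\sigma$ exactly when $\sigma\ge1/(1-\alpha)$. In \cite{BO2} they extended smoothness and Gevrey regularity to a large class of distributed-order models.

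The hard part of \cite{BO} is the failure of $G^\sigma$-regularity for $\sigma<1/(1-\alpha)$. There the derivatives of $S$ are bounded from below at specially chosen points, by a perturbed saddle point analysis with a parameter tuned to control the phase \cite[Lemma 3.4 and Appendix A]{BO}. We are not aware of another proof.

We reprove both theorems in full, without having to locate a point at which a derivative is large. Fix $x\neq0$ and measure time from the arrival of the front. Then $S(x,\cdot)$ vanishes to infinite order at time zero, and its Laplace transform at a large real number $p$ has size $\exp(-O(p^{1-\alpha}))$. Taking $k$ derivatives multiplies the transform by $p^k$, and at $p=k^{1/(1-\alpha)}$ the product has size $k^{k/(1-\alpha)}\e^{-O(k)}$. So the $k$-th derivative is this large somewhere. As $S$ is analytic behind the front, this can only happen close to the front. The remaining arguments are shortened by using a single contour, which serves both on the axis $x=0$ and at the front, and which also yields the support of $S$.

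The tools are classical. The lower bound is a one-sided form of the easy half of the Paley--Wiener theorem for Gevrey classes (see \cite[Section 1.6]{Rodino}), and the contour is the usual one from the theory of analytic semigroups \cite[Section 2.5]{Pazy}. The delay of the front is factored out as in \cite{Hanyga}. From \cite{BO} we keep the computation of the jump at $x=0$, the derivation of upper bounds by differentiating an inversion integral, and the idea of finding the singular directions through tangential analyticity. No result of \cite{BO} is assumed.

The rest of this section fixes notation. Section \ref{sec: FS} contains the integral representation of $S$ and the bounds on its derivatives. The two main results, Theorems \ref{th: smooth} and \ref{th: Gevrey}, are stated and proved in Section \ref{sec: MLA}, where Proposition \ref{prop: lower} takes the place of the saddle point analysis.

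\subsection{Preliminaries}

\subsubsection{Notations}
Throughout,
\[
	\gamma=\frac1{1-\alpha}>1 .
\]
Complex powers are principal values, and $f\lesssim g$ means that $\abs f$ is at most a constant multiple of $g$. Points of $\R^2$ are written $z=(x,t)$, and frequencies $\zeta=(\xi,\eta)$.

\subsubsection{Integral transforms}
We use the normalization $\hat u(\zeta)=\int u(z)\e^{-\I z\cdot\zeta}\dif z$. If $u$ vanishes for $t<0$, its Laplace transform $\tilde u(x,a+\I\eta)$ is the Fourier transform in $t$ of $\e^{-at}u$. Its values on one vertical line therefore determine $u$.

\subsubsection{Gevrey classes and wave front sets}
For $\sigma\ge1$, a smooth function $u$ is of class $G^\sigma$ if locally $\abs{\partial^\beta u}\le B^{1+\abs\beta}(\beta!)^\sigma$ for some $B$ and all multi-indices $\beta$. These classes are invariant under linear changes of coordinates, and $G^1$ is the class of real analytic functions.

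Let $u$ be a distribution and $\zeta_0\ne0$. Then $(z_0;\zeta_0)\notin\WF(u)$ means that $\widehat{\chi u}$ decays rapidly in a conic neighborhood of $\zeta_0$, for some $\chi\in\D(\R^2)$ equal to $1$ near $z_0$. Similarly, $(z_0;\zeta_0)\notin\WF_{G^\sigma}(u)$ means that there is a bounded sequence $u_N\in\mathcal E'(\R^2)$, equal to $u$ in a fixed neighborhood of $z_0$, such that
\begin{equation}
\label{eq: def WF}
	\abs{\hat u_N(\zeta)}\le B\bigl(BN^\sigma/\abs\zeta\bigr)^N,\qquad N=1,2,\dotsc,
\end{equation}
for some $B$ and all $\zeta$ in a fixed conic neighborhood of $\zeta_0$. We need the following standard facts \cite[Sections 8.1 and 8.4]{Hormander}. Wave front sets are closed and conic, and
\begin{equation}
\label{eq: inclusions}
	\WF(u)\subseteq\WF_{G^\sigma}(u)\subseteq\WF_{G^1}(u).
\end{equation}
The fiber of $\WF(u)$, respectively $\WF_{G^\sigma}(u)$, over $z_0$ is empty if and only if $u$ is of class $C^\infty$, respectively $G^\sigma$, near $z_0$. If $u$ is real, the fibers are symmetric under $\zeta\mapsto-\zeta$.

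\section{The fundamental solution}
\label{sec: FS}

The fundamental solution $S$ of \eqref{eq: FZWE} is the tempered distribution, vanishing for $t<0$, with Laplace transform
\begin{equation}
\label{eq: tilde S}
	\tilde S(x,s)=\frac{l_\alpha(s)}{2s}\,\e^{-\abs x\,s\,l_\alpha(s)},\qquad l_\alpha(s)=\sqrt{\frac{1+\tau s^\alpha}{1+s^\alpha}},\qquad \Re s>0;
\end{equation}
see \cite{KOZ}. This is the tempered solution of the transformed equation $s^2\tilde S-l_\alpha(s)^{-2}\partial_x^2\tilde S=\delta(x)$. Formula \eqref{eq: tilde S} is all that we assume about $S$.

We separate the delay of the front by writing
\[
	\tilde S(x,s)=\e^{-\sqrt\tau\abs xs}\,\Phi(\abs x,s),\qquad
	\Phi(r,s)=\frac{l_\alpha(s)}{2s}\,\e^{-r\psi(s)},\qquad
	\psi(s)=s\bigl(l_\alpha(s)-\sqrt\tau\bigr).
\]
Expanding in powers of $s^{-\alpha}$, we find that $l_\alpha$ is holomorphic for large $\abs s$ with $\abs{\arg s}<\pi$, and that uniformly in this range
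\[
	l_\alpha(s)\to\sqrt\tau,\qquad \psi(s)=\frac{1-\tau}{2\sqrt\tau}\,s^{1-\alpha}\bigl(1+O(\abs s^{-\alpha})\bigr),\qquad\text{as }\abs s\to\infty .
\]
Put $\theta=(1+\alpha)\pi/2$. Then $\pi/2<\theta<\pi$ and $(1-\alpha)\theta<\pi/2$. We may therefore fix $R\ge1$ and $c,C>0$ such that $l_\alpha$ is holomorphic in a neighborhood of
\[
	\Sigma=\{s:\abs s\ge R,\ \abs{\arg s}\le\theta\}
\]
and
\begin{equation}
\label{eq: symbol}
	c\le\abs{l_\alpha(s)}\le1,\qquad c\abs s^{1-\alpha}\le\Re\psi(s)\le\abs{\psi(s)}\le C\abs s^{1-\alpha},\qquad s\in\Sigma .
\end{equation}
Let $\Gamma$ be the boundary of $\Sigma$, oriented from $\infty\e^{-\I\theta}$ to $\infty\e^{\I\theta}$, and set $b=2R$. We also take $c\le\abs{\cos\theta}$, so that $\Re s\le b-c\abs s$ on $\Gamma$. This gives the basic estimate
\begin{equation}
\label{eq: basic}
	\abs{\Phi(r,s)\e^{hs}}\le\frac{\e^{bh}}{\abs s}\exp\bigl(-cr\abs s^{1-\alpha}-ch\abs s\bigr),\qquad s\in\Gamma,\quad r,h\ge0.
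\end{equation}
For $r\ge0$ we define
\begin{equation}
\label{eq: F}
	F(r,h)=\frac1{2\pi\I}\int_\Gamma\Phi(r,s)\e^{hs}\dif s\quad\text{if }h>0,\qquad F(r,h)=0\quad\text{if }h\le0 .
\end{equation}
The function $F$ is real, by the symmetry $s\mapsto\bar s$.

\begin{proposition}
\label{prop: representation}
For $r\ge0$ and $\Re p\ge b$,
\begin{equation}
\label{eq: Laplace F}
	\int_0^\infty F(r,h)\e^{-ph}\dif h=\Phi(r,p).
\end{equation}
Moreover, $\e^{-bt}S\in L^1(\R^2)$ and
\[
	S(x,t)=F(\abs x,t-\sqrt\tau\abs x).
\]
In particular, $S$ is supported in the cone $t\ge\sqrt\tau\abs x$.
\end{proposition}

\begin{proof}
By \eqref{eq: basic},
\begin{equation}
\label{eq: Fubini}
	\int_\Gamma\int_0^\infty\abs{\Phi(r,s)\e^{hs}}\,\e^{-bh}\dif h\,\abs{\mathrm{d}s}\le\int_\Gamma\frac{\abs{\mathrm{d}s}}{c\abs s^2}<\infty .
\end{equation}
By Fubini's theorem, the left side of \eqref{eq: Laplace F} equals $\frac1{2\pi\I}\int_\Gamma\Phi(r,s)(p-s)^{-1}\dif s$. Now $p$ is an interior point of $\Sigma$, and $\Phi(r,s)\lesssim1/\abs s$ on $\Sigma$. Closing the contour to the right gives \eqref{eq: Laplace F}.

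Let $U(x,t)=F(\abs x,t-\sqrt\tau\abs x)$. The bound \eqref{eq: Fubini} is independent of $r$, so $\int\abs{U(x,t)}\e^{-bt}\dif t\lesssim\e^{-b\sqrt\tau\abs x}$, and $\e^{-bt}U\in L^1(\R^2)$. By \eqref{eq: Laplace F}, $\tilde U=\tilde S$ on the line $\Re s=b$. Hence $U=S$.
\end{proof}

From now on $r=\abs x$ and $h=t-\sqrt\tau\abs x$. These are linear coordinates on each of the half-planes $x>0$ and $x<0$.

\begin{lemma}
\label{lem: upper}
The function $F$ is smooth on $[0,\infty)\times(0,\infty)$ and on $(0,\infty)\times\R$. For every $\delta>0$ there is a constant $A$ such that, for all $j,k\in\N$,
\begin{align}
	\abs{\partial_r^j\partial_h^kF(r,h)}&\le A^{1+j+k}\,j!\,k!\,\e^{bh},&& r\ge0,\quad h\ge\delta; \label{eq: behind}\\
	\abs{\partial_r^j\partial_h^kF(r,h)}&\le A^{1+j+k}\,j!\,(k!)^\gamma\,\e^{bh},&& r\ge\delta,\quad h\in\R. \label{eq: across}
\end{align}
\end{lemma}

\begin{proof}
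Applying $\partial_r^j\partial_h^k$ multiplies the integrand in \eqref{eq: F} by $(-\psi(s))^js^k$, whose modulus is at most $C^j\abs s^{(1-\alpha)j+k}$. We use the inequality $y^n\le n!\,\eps^{-n}\e^{\eps y}$, valid for $y\ge0$, with $\eps=c\delta/(2+2\gamma)$. If $h\ge\delta$, we take $y=\abs s\ge1$ and obtain
\[
	\abs s^{(1-\alpha)j+k}\le y^jy^k\le\eps^{-j-k}\,j!\,k!\,\e^{c\delta y/2}.
\]
If $r\ge\delta$ and $h\ge0$, we take $y=\abs s^{1-\alpha}$ and obtain
\[
	\abs s^{(1-\alpha)j+k}=y^j(y^k)^\gamma\le\eps^{-j-\gamma k}\,j!\,(k!)^\gamma\,\e^{c\delta y/2}.
\]
In both cases \eqref{eq: basic} is at most $\e^{bh}\e^{-c\delta y}$, and $\e^{-c\delta y/2}$ is integrable on $\Gamma$. This justifies differentiation under the integral sign, and gives both bounds for the integral in \eqref{eq: F} when $h\ge0$.

It remains to cross the line $h=0$ for $r>0$. On this line the derivatives of the integral are
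\[
	\frac1{2\pi\I}\int_\Gamma(-\psi(s))^js^k\,\Phi(r,s)\dif s .
\]
They all vanish by Cauchy's theorem, because $\abs{\Phi(r,s)}\le\exp(-cr\abs s^{1-\alpha})$ in the whole of $\Sigma$. The extension by zero to $h<0$ is therefore smooth.
\end{proof}

\section{Micro-local analysis of $S$}
\label{sec: MLA}

The wave front sets of $S$ are made up of three pieces, which lie over the origin, the positive $t$-axis, and the front:
\begin{align*}
	W_0&=\{(0,0;\xi,\eta):(\xi,\eta)\ne(0,0)\},\\
	W_1&=\{(0,t;\xi,0):t>0,\ \xi\ne0\},\\
	W_2&=\{(x,t;\xi,\eta):t=\sqrt\tau\abs x>0,\ (\xi,\eta)\ne(0,0),\ x\xi+t\eta=0\}.
\end{align*}
The directions in $W_1$ and $W_2$ will come from the next lemma, which is the standard cut-off argument of \cite[Section 8.4]{Hormander}. We write $\partial_v$ for the derivative along a vector $v\in\R^2\setminus\{0\}$.

\begin{lemma}
\label{lem: direction}
Let $u$ be a real function on a disc $V$ centered at $z_0$. Suppose that for all $k\in\N$ the derivative $\partial_v^ku$ is continuous and $\abs{\partial_v^ku}\le A^{1+k}k!$ on $V$. Then the fiber over $z_0$ of each of the sets $\WF(u)$ and $\WF_{G^\sigma}(u)$, $\sigma\ge1$, is either empty or equal to $\{\zeta\ne0:v\cdot\zeta=0\}$.
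\end{lemma}

\begin{proof}
Let $\phi\ge0$ be a test function with integral $1$, supported in a small neighborhood of $0$. Convolve the indicator function of a smaller concentric disc with $N$ copies of $N^2\phi(Nz)$. The result $\chi_N\in\D(V)$ equals $1$ in a fixed neighborhood of $z_0$. Placing one derivative on each of $k$ copies shows that $\abs{\partial_v^k\chi_N}\le(BN)^k$ for $0\le k\le N$, with $B=\lVert\partial_v\phi\rVert_{L^1}$. The sequence $u_N=\chi_Nu$ is bounded, and Leibniz's rule together with $k!\le N^k$ gives
\[
	\abs{v\cdot\zeta}^N\abs{\hat u_N(\zeta)}\le\lVert\partial_v^Nu_N\rVert_{L^1}\le A\abs V\bigl((A+B)N\bigr)^N .
\]
So \eqref{eq: def WF} holds with $\sigma=1$ in a conic neighborhood of any $\zeta_0$ with $v\cdot\zeta_0\ne0$. By \eqref{eq: inclusions}, each fiber is contained in the line $v\cdot\zeta=0$. Being conic and symmetric, it contains either no nonzero point of this line or all of them.
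\end{proof}

\subsection{$C^\infty$-regularity}
We begin with \cite[Theorem 3.1]{BO}.

\begin{theorem}
\label{th: smooth}
The fundamental solution $S$ is locally integrable, continuous outside the origin, and smooth outside $\{0\}\times[0,\infty)$. The derivative $\partial_xS$ has a nonzero jump at every point $(0,t)$ with $t>0$. Moreover,
\[
	\WF(S)=W_0\cup W_1 .
\]
\end{theorem}

\begin{proof}
The first sentence follows from Proposition \ref{prop: representation} and Lemma \ref{lem: upper}.

Let $t>0$. For $\pm x>0$ we have $\partial_x=\pm(\partial_r-\sqrt\tau\,\partial_h)$, and this operator multiplies the integrand in \eqref{eq: F} by $\mp s\,l_\alpha(s)$. The function $l_\alpha(s)^2=\tau+(1-\tau)/(1+s^\alpha)$ is holomorphic and bounded on $\C\setminus(-\infty,0]$, and continuous up to either side of the cut. Folding $\Gamma$ onto the cut, we get
\[
	\partial_xS(0^\pm,t)=\mp\frac1{4\pi\I}\int_\Gamma l_\alpha(s)^2\e^{ts}\dif s
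	=\mp\frac{(1-\tau)\sin(\alpha\pi)}{2\pi}\int_0^\infty\frac{q^\alpha\e^{-tq}}{\abs{1+q^\alpha\e^{\I\alpha\pi}}^2}\dif q .
\]
The last integral is positive, so $\partial_xS$ jumps and the fiber of $\WF(S)$ over $(0,t)$ is not empty. Since $\partial_t^kS=\partial_h^kF$, the bound \eqref{eq: behind} shows that Lemma \ref{lem: direction} applies at $(0,t)$ with $v=(0,1)$. This accounts for $W_1$.

For the origin, let $a=b+1$ and $u=\e^{-at}S\in L^1(\R^2)$, so that $\WF(u)=\WF(S)$. The point $s=a+\I\eta$ lies in $\Sigma$, and $\Re(s\,l_\alpha(s))=\sqrt\tau a+\Re\psi(s)>0$. Taking the Fourier transform of \eqref{eq: tilde S} in $x$ and using \eqref{eq: symbol}, we find
\[
	\abs{\hat u(\xi,\eta)}=\biggl\lvert\frac{l_\alpha(s)^2}{\xi^2+s^2l_\alpha(s)^2}\biggr\rvert\ge\frac{c^2}{a^2+\xi^2+\eta^2}.
\]
Let $\chi\in\D(\R^2)$ be any function equal to $1$ near the origin. There is $\delta>0$ such that each point of the cone in the support of $1-\chi$ has $r\ge\delta$ or $h\ge\delta$. By Lemma \ref{lem: upper}, $(1-\chi)u$ and its first three $t$-derivatives are $\lesssim\e^{-t}$. They are supported in the cone, hence integrable. Integrating by parts in $t$ shows that the Fourier transform of $(1-\chi)u$ is $\lesssim\abs\eta^{-3}$. Consequently, for $\eta\ne0$,
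\[
	\liminf_{\lambda\to\infty}\lambda^2\abs{\widehat{\chi u}(\lambda\xi,\lambda\eta)}>0 .
\]
Thus $(0,0;\xi,\eta)\in\WF(S)$ whenever $\eta\ne0$. As $\WF(S)$ is closed, it contains all of $W_0$.
\end{proof}

\subsection{Gevrey regularity}
The following proposition shows that the exponent $\gamma$ in \eqref{eq: across} cannot be lowered. The constants $c$ and $C$ are those of \eqref{eq: symbol}.

\begin{proposition}
\label{prop: lower}
Let $r>0$ and $\delta>0$. For all sufficiently large $k$,
\[
	\max_{0\le h\le\delta}\abs{\partial_h^kF(r,h)}\ge\frac c4\,\e^{-Crk}\,k^{\gamma k}.
\]
\end{proposition}

\begin{proof}
Let $M_k=\sup_{h\ge0}\e^{-bh}\abs{\partial_h^kF(r,h)}$, which is finite by \eqref{eq: across}. All derivatives of $F(r,\cdot)$ vanish at $h=0$, so we can integrate by parts $k$ times in \eqref{eq: Laplace F} without boundary terms. For real $p\ge2b$, this and \eqref{eq: symbol} give
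\[
	\frac c{2p}\,p^k\e^{-Crp^{1-\alpha}}\le\abs{p^k\Phi(r,p)}
	=\biggl\lvert\int_0^\infty\partial_h^kF(r,h)\e^{-ph}\dif h\biggr\rvert\le\frac{M_k}{p-b}\le\frac{2M_k}{p}.
\]
The choice $p=k^\gamma$ yields $M_k\ge(c/4)\e^{-Crk}k^{\gamma k}$ for large $k$. On the other hand, the supremum over $h\ge\delta$ is at most $A^{1+k}k^k$, by \eqref{eq: behind}. Since $\gamma>1$, this is smaller than $M_k$ for large $k$. The supremum $M_k$ is then attained on $[0,\delta]$, where $\e^{-bh}\le1$.
\end{proof}

We can now prove \cite[Theorem 3.3]{BO}.

\begin{theorem}
\label{th: Gevrey}
The fundamental solution $S$ is of class $G^{\frac1{1-\alpha}}$ outside $\{0\}\times[0,\infty)$, and it is real analytic wherever $x\ne0$ and $t\ne\sqrt\tau\abs x$. Its Gevrey wave front sets are
\[
	\WF_{G^\sigma}(S)=
	\begin{cases}
		W_0\cup W_1&\text{if }\sigma\ge\frac1{1-\alpha},\\[3pt]
		W_0\cup W_1\cup W_2&\text{if }1\le\sigma<\frac1{1-\alpha}.
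	\end{cases}
\]
\end{theorem}

\begin{proof}
The regularity statements follow from \eqref{eq: across} and \eqref{eq: behind}, since $(r,h)$ are linear coordinates on either side of $x=0$ and $S$ vanishes for $h<0$.

Let $\sigma\ge1$. By Theorem \ref{th: smooth} and \eqref{eq: inclusions}, $\WF_{G^\sigma}(S)$ contains $W_0\cup W_1$. It contains nothing more over the points $(0,t)$, $t>0$, because Lemma \ref{lem: direction} applies there with $v=(0,1)$.

The only points left are those of the form $z_0=(x_0,\sqrt\tau\abs{x_0})$ with $x_0\ne0$. If $\sigma\ge\gamma$, the fiber over $z_0$ is empty, as $S$ is of class $G^\gamma$ near $z_0$. Suppose that $\sigma<\gamma$. We have
\[
	\partial_t^kS(x_0,\sqrt\tau\abs{x_0}+h)=\partial_h^kF(\abs{x_0},h),
\]
and $(k!)^\sigma\le k^{\sigma k}$. By Proposition \ref{prop: lower}, $S$ is not of class $G^\sigma$ in any neighborhood of $z_0$, so the fiber is not empty. Take $v=(\sgn x_0,\sqrt\tau)$. Near $z_0$ we have $\partial_vr=1$ and $\partial_vh=0$, so $\partial_v^jS=\partial_r^jF$. By \eqref{eq: across} with $k=0$, Lemma \ref{lem: direction} applies at $z_0$. Since $z_0=\abs{x_0}v$, the fiber is $\{\zeta\ne0:z_0\cdot\zeta=0\}$, which is the fiber of $W_2$.
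\end{proof}

\begin{remark}
The proof of Proposition \ref{prop: lower} also shows that the points $h_k$ at which $M_k$ is attained tend to $0$. Thus $\abs{\partial_h^kF(r,h_k)}\ge(c/4)\e^{-Crk}k^{\gamma k}$ for all large $k$, along a sequence of points approaching the front. This is the same order of growth that the saddle point method gives in \cite{BO} for a different transversal derivative.
\end{remark}

\begin{thebibliography}{10}

\bibitem{BO}
F.~Broucke and Lj.~Oparnica, \emph{Micro-local and qualitative analysis of the fractional Zener wave equation}, J. Differential Equations \textbf{321} (2022), 217--257. Numbering as in arXiv:2107.12888.

\bibitem{BO2}
F.~Broucke and Lj.~Oparnica, \emph{Distributed-order time-fractional wave equations}, arXiv:2204.04047 (2022).

\bibitem{CM}
M.~Caputo and F.~Mainardi, \emph{A new dissipation model based on memory mechanism}, Pure Appl. Geophys. \textbf{91} (1971), 134--147.

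\bibitem{Hanyga}
A.~Hanyga, \emph{Asymptotic estimates of viscoelastic Green's functions near the wavefront}, Quart. Appl. Math. \textbf{73} (2015), 679--692.

\bibitem{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{HOZ}
G.~H\"ormann, Lj.~Oparnica, and D.~Zorica, \emph{Microlocal analysis of fractional wave equations}, ZAMM Z. Angew. Math. Mech. \textbf{97} (2017), 217--225.

\bibitem{HR}
W.~J.~Hrusa and M.~Renardy, \emph{On wave propagation in linear viscoelasticity}, Quart. Appl. Math. \textbf{43} (1985), 237--254.

\bibitem{KOZ}
S.~Konjik, Lj.~Oparnica, and D.~Zorica, \emph{Waves in fractional Zener type viscoelastic media}, J. Math. Anal. Appl. \textbf{365} (2010), 259--268.

\bibitem{Pazy}
A.~Pazy, \emph{Semigroups of linear operators and applications to partial differential equations}, Springer, New York, 1983.

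\bibitem{Rodino}
L.~Rodino, \emph{Linear partial differential operators in Gevrey spaces}, World Scientific, Singapore, 1993.

\end{thebibliography}

\end{document}
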